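\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\wh{\widehat}
\def\half{\tfrac12}

\begin{document}

\title{Three-torsion in the solvable filtration of string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cochran--Orr--Teichner solvable filtration $\{\F_h\}$ of the string link concordance group has torsion of odd order.
For any number $m\ge2$ of components and any $n\ge1$, the quotient $\F_{n.5}/\F_{n+1}$ contains a $\Z_3^\infty$ subgroup, and $\F_{0.5}/\F_1$ contains $\Z_3^{\binom m5}$.
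This torsion is not produced by a symmetry of the links.
It comes from the fifth homology of free solvable groups, and it is detected in the third homology of finite $3$-groups.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$m$-component string link} consists of $m$ disjoint arcs in $D^2\times[0,1]$, each running from a marked point of the bottom disk to the same point of the top disk.
Topological concordance classes of string links form a group $\C(m)$ under stacking, and the inverse is given by reflection in $[0,1]$.
The group $\C(1)$ is the knot concordance group.
One of the oldest questions about these groups is whether they have torsion of order other than two.

Cochran, Orr, and Teichner \cite{COT} defined \emph{$(h)$-solvability}, for each half integer $h\ge0$, as an approximation to being slice.
The string links with $(h)$-solvable closure form a normal subgroup $\F_h=\F_h(m)$ of $\C(m)$ (see \cite{Harvey}).
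These subgroups make up the \emph{solvable filtration}
\[
\cdots\le\F_{n+1}\le\F_{n.5}\le\F_n\le\cdots\le\F_{0.5}\le\F_0\le\C(m),
\]
and the question about torsion can be asked for each successive quotient.

Much is known about torsion of even order.
For knots, Levine \cite{Levine} showed that $\C(1)/\F_{0.5}$ is $\Z^\infty\oplus\Z_2^\infty\oplus\Z_4^\infty$.
The work of Livingston \cite{Livingston} for $n=1$, and of Cochran, Harvey, and Leidy \cite{CHL} for $n\ge2$, gives a $\Z_2^\infty$ subgroup of $\F_n/\F_{n.5}$.
Jang \cite{Jang} found further $\Z_2^\infty$ subgroups of these quotients and of the quotients of the grope filtration.
The knots in the last three papers have order two because they are negatively amphichiral.
For links, Cha \cite{Cha} obtained $2$-torsion from iterated Bing doubles of amphichiral knots, and Martin's classification \cite{Martin} shows that the torsion in $\C(m)/\F_0$ has order two.
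Sheiham \cite{Sheiham} proved that the torsion in the algebraic concordance group of boundary links has order $2$, $4$, or $8$.
In the other half of the filtration, Otto \cite{Otto} found elements of infinite order in $\F_{n.5}/\F_{n+1}$ when $m$ is large compared with $n$.
Krushkal and Stees \cite{KS} recently obtained torsion of arbitrary order in a different family of groups, the relative concordance groups.
As far as we know, no element of odd order has been found in a quotient of the solvable filtration.

In this paper we show that such elements exist at every depth.

\begin{maintheorem}\label{thm:main}
For any $m\ge2$ and $n\ge1$, the quotient $\F_{n.5}(m)/\F_{n+1}(m)$ has a subgroup isomorphic to $\Z_3^\infty$.
The quotient $\F_{0.5}(m)/\F_1(m)$ has a subgroup isomorphic to $\Z_3^{\binom m5}$.
\end{maintheorem}

Here $\Z_3$ is the cyclic group of order three.
In particular, for each $n\ge1$ there is a two-component string link $L$ which is not $(n+1)$-solvable, although $L^3$ is.

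Theorem~\ref{thm:main} does not settle the question for knots, for which our construction gives nothing.
Nor does it give odd torsion in $\C(m)$ itself, since our examples have infinite concordance order (see the remark at the end of Section~\ref{sec:proof}).

\subsubsection*{The source of the torsion}
Let $F$ be the free group on the meridians $x_1,\dots,x_m$, and let $F^{(k)}$ be its $k$-th derived subgroup.
Throughout the paper we fix $k\ge1$ and write
\[
G=F/F^{(k)},\qquad \Gamma=F/F^{(k+1)},\qquad A=F^{(k)}/F^{(k+1)}.
\]
The group $G$ acts on the free abelian group $A$ by conjugation, and diagonally on $\Lambda^3A=H_3(A)$.
The inclusion $A\subset\Gamma$ induces a map from the coinvariants $(\Lambda^3A)_G$ to $H_3(\Gamma)$.
We realize these coinvariants by tying Borromean rings into the trivial string link.

\begin{maintheorem}\label{thm:hom}
There is a homomorphism
\[
\Psi\colon(\Lambda^3A)_G\longrightarrow\F_{k-0.5}(m)/\F_k(m)
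\]
such that, if $\Psi(x)$ is trivial, then $4x$ maps to zero in $H_3(Q)$ for every nilpotent quotient $Q$ of $\Gamma$.
\end{maintheorem}

Although $\Lambda^3A$ is torsion-free, its coinvariants are not.
The first phenomenon of this kind was Gupta's discovery of $2$-torsion in free centre-by-metabelian groups \cite{Gupta}.
The general theory is due to Kuz'min \cite{Kuzmin} and to Kov\'acs, Kuz'min, and St\"ohr \cite{KKS}.
It identifies the $3$-torsion of $(\Lambda^3A)_G$ with $H_5(G;\Z_3)$.
We include the short argument for this case, because we need its analogue for pro-$3$ groups.

\subsubsection*{The obstruction used: fundamental classes over finite $3$-groups}
The $2$-torsion in \cite{Livingston,CHL,Jang} is detected by signatures.
We use instead the image of the fundamental class of the zero framed surgery in the third homology of a nilpotent group.
Invariants of this type go back to Orr \cite{Orr} and to Cochran, Gerges, and Orr \cite{CGO}.
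Park and Powell \cite{PP} used the third homology of metabelian groups to obstruct knots from being ribbon.

Showing that a class is nonzero in $H_3(\Gamma)$ is not enough for us, since a map to $\Gamma$ need not extend over a given $(k)$-solution.
Maps to nilpotent quotients of $\Gamma$ do extend.
So the main algebraic step is to show that the torsion survives in the finite $3$-group quotients of $\Gamma$.

\vskip 5mm

Section~\ref{sec:prelim} recalls the definition of solvability and establishes the obstruction.
In Section~\ref{sec:construction} we construct the string links and prove Theorem~\ref{thm:hom}.
Section~\ref{sec:proof} contains the homological computations and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries on solvability and nilpotent quotients}\label{sec:prelim}

Manifolds are compact, oriented, and topological.
Homology has integer coefficients unless others are shown.
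For a string link $L$, let $X(L)$ be its exterior and $M(L)$ the zero framed surgery on its closure.
The punctured bottom disk determines meridians $x_1,\dots,x_m\in\pi_1M(L)$.
All our string links have vanishing linking numbers, so the meridians form a basis of $H_1(M(L))$.

\begin{definition}[{\cite[Section~8]{COT}}]\label{def:solvable}
Let $W$ be a spin $4$-manifold bounded by $M(L)$ such that $H_1(M(L))\to H_1(W)$ is an isomorphism, and put $\pi=\pi_1W$.
Let $\lambda_n$ and $\mu_n$ be the intersection and self-intersection forms on $H_2(W;\Z[\pi/\pi^{(n)}])$.
For $j\le n$, an \emph{$(n)$-Lagrangian with $(j)$-duals} consists of classes
\[
\ell_1,\dots,\ell_s\in H_2(W;\Z[\pi/\pi^{(n)}]),\qquad d_1,\dots,d_s\in H_2(W;\Z[\pi/\pi^{(j)}])
\]
whose images form a basis of $H_2(W)$, such that $\lambda_n$ and $\mu_n$ vanish on the $\ell_i$, and $\lambda_j(\ell_i,d_{i'})=\delta_{ii'}$.
We call $W$ an \emph{$(n)$-solution} if it has an $(n)$-Lagrangian with $(n)$-duals, and an \emph{$(n.5)$-solution} if it has an $(n+1)$-Lagrangian with $(n)$-duals.
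The string link $L$ is \emph{$(h)$-solvable} if it has an $(h)$-solution.
\end{definition}

Since $W$ is spin, the condition on $\mu_n$ follows from the condition on $\lambda_n$ when $\pi/\pi^{(n)}$ is torsion-free.
This will be so for the solutions we construct.

Our obstruction is the next proposition.
Its proof is a variant of the arguments of Stallings \cite{Stallings} and Dwyer \cite{Dwyer}.

\begin{proposition}\label{prop:obstruction}
Let $L$ be $(k)$-solvable, and let $Q$ be a nilpotent group with $Q^{(k+1)}=1$.
Then $\phi_*[M(L)]=0$ in $H_3(Q)$ for every homomorphism $\phi\colon\pi_1M(L)\to Q$.
\end{proposition}

\begin{proof}
Let $W$ be a $(k)$-solution and $\pi=\pi_1W$.
Then $H_2(W)$ is generated by maps of closed surfaces whose fundamental groups map into $\pi^{(k)}$.

We claim that there is a homomorphism $\psi\colon\pi\to Q$ with $\psi(x_i)=\phi(x_i)$ for all $i$.
Let $Z$ be the centre of $Q$.
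By induction on the nilpotency class, such a homomorphism exists with $Q/Z$ in place of $Q$.
As $H_1(W)$ is free, the obstruction to lifting it to $Q$ lies in $H^2(W;Z)=\operatorname{Hom}(H_2(W),Z)$.
Its value on one of the surfaces above is $\prod[\tilde a_i,\tilde b_i]$, where $\tilde a_i,\tilde b_i\in Q$ are any lifts of the images of the standard generators of the surface group.
These lifts can be chosen in the abelian group $Q^{(k)}$, so the obstruction vanishes.
The meridians form a basis of $H_1(W)$, so we can correct a lift by a homomorphism $H_1(W)\to Z$ to obtain the required values.
This proves the claim.

The image of $(\phi,\psi)\colon\pi_1M(L)\to Q\times Q$ is nilpotent, and the meridians generate its abelianization.
Hence they generate it, and it lies in the diagonal.
Thus $\phi$ extends over $W$, and $\phi_*[M(L)]=0$.
\end{proof}

\section{Construction of the string links}\label{sec:construction}

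\subsection{Infection by the Borromean rings}

We use infection by a string link, as in \cite{CFT}.
The case we need is also known as Borromean surgery \cite{Matveev}.

Let $B$ be a three-component string link whose closure is the Borromean rings.
Let $V_0$ be the exterior of the trivial three-component string link, which is a handlebody of genus three.
Meridians and zero framed longitudes identify $\partial X(B)$ with $\partial V_0$, and $X(B)\cup-V_0=M(B)$ is the $3$-torus.
The three meridians in $V_0$ form a basis of its fundamental group.
We order them so that their exterior product is the fundamental class.

Let $X_0$ be the exterior of the trivial $m$-component string link, so that $\pi_1X_0=F$.
Given $a,b,c\in F^{(k)}$, represent them by an embedded wedge of three circles in the interior of $X_0$, joined to the base point by an arc.
After changing crossings of this graph with itself, we may assume that it is unknotted in $D^2\times[0,1]$.
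Its regular neighborhood is then a standardly embedded copy of $V_0$ whose meridians are $a$, $b$, and $c$.
Replace this copy of $V_0$ by $X(B)$.
The ambient ball, the linking numbers, and the zero framings are unchanged.
We denote the resulting string link by $L(a,b,c)$, fixing one choice for each triple.

Since $\pi_1V_0$ maps into $F^{(k)}$, there is a homomorphism from $H_1(V_0)=\pi_1M(B)$ to $A$.
It sends the fundamental class of the $3$-torus to $a\wedge b\wedge c\in\Lambda^3A$.
The reflected string link $L(a,b,c)^{-1}$ has the same description with the orientation of the torus reversed.
Changing the basing arc by $g\in F$ changes the class to $g\cdot(a\wedge b\wedge c)$.

\subsection{Solutions from null-bordisms of tori}\label{subsec:solutions}

Let $L$ be a product of string links $L(a,b,c)^{\pm1}$.
Let $W_0=\natural^m S^1\times D^3$, with a fixed spin structure, and regard $\partial W_0\supset X_0$ as the zero framed surgery on the unlink.
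Then $M(L)$ is obtained from $\partial W_0$ by replacing disjoint handlebodies $V_i$, one for each factor, by manifolds $V_i'$ such that $T_i=V_i'\cup-V_i$ is a $3$-torus.

Join the $V_i$ to the base point by embedded arcs.
We also allow finitely many additional embedded loops at the base point which represent elements of $F^{(k)}$.
A regular neighborhood of the union is a handlebody $V\subset\partial W_0$, and $\pi_1V$ maps into $F^{(k)}$.
Let $V'$ be the result of making the replacements in $V$, and put
\[
T=V'\cup-V.
\]
This is the connected sum of the $T_i$ and of one copy of $S^1\times S^2$ for each additional loop.
The inclusion induces an isomorphism $H_1(V)\cong H_1(T)$.
So the spin structure which $V$ inherits from $W_0$ extends uniquely to $T$, and there is an induced homomorphism $\pi_1T\to A$.

\begin{lemma}\label{lem:solution}
Let $j$ be $k-1$ or $k$.
Suppose that $T$ is the spin boundary of a connected $4$-manifold $U$ such that $\pi_1U$ is free abelian, $\pi_1V\to\pi_1U$ is surjective, and the kernel of this map is sent into $F^{(j+1)}$.
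Then $L$ is $(k-0.5)$-solvable if $j=k-1$, and $(k)$-solvable if $j=k$.
\end{lemma}

\begin{proof}
Let $W=W_0\cup_VU$.
This is a spin $4$-manifold with boundary $M(L)$.
By van Kampen's theorem, $\pi=\pi_1W$ is the quotient of $F$ by a normal subgroup contained in $F^{(j+1)}$.
Hence $\pi/\pi^{(i)}=F/F^{(i)}$ for $i\le k$, and $H_1(M(L))\to H_1(W)$ is an isomorphism.
It follows that $H_2(W)$ is free and that its intersection form is even and unimodular.

Put $D=F/F^{(j)}$.
The $D$-cover of $W$ is trivial over $U$, and $W_0$ is homotopy equivalent to a graph.
So the exact sequence of the pair $(W,W_0)$ reads
\[
0\to H_2(W;\Z D)\to \Z D\otimes H_2(U,V)\to H_1(W_0;\Z D)=F^{(j)}/F^{(j+1)}.
\]
The boundary of a class in $H_2(U,V)$ is represented by an element of the kernel of $\pi_1V\to\pi_1U$.
Thus the last map is zero, and $H_2(W;\Z D)=\Z D\otimes H_2(U,V)$.
In the same way $H_2(W)=H_2(U,V)$.

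Next we find a Lagrangian of $H_2(W)$ inside $H_2(U)$.
Let $e$ be the rank of the kernel of $H_1(V)\to H_1(U)$.
The exact sequence of $(U,V)$ shows that $H_2(U)$ is a direct summand of $H_2(W)$ of corank $e$.
By duality, the image of $H_2(T)\to H_2(U)$ is isomorphic to the cokernel of $H^1(U)\to H^1(T)$, so it has rank $e$.
Let $E$ be the smallest direct summand of $H_2(U)$ containing this image.
It is orthogonal to $H_2(U)$, and comparing ranks gives $H_2(U)=E^\perp$ in $H_2(W)$.
The form on $E^\perp/E$ is even and unimodular.
After taking connected sums of $U$ with copies of the $\pm E_8$-manifold, we may assume that its signature is zero, so that it has a Lagrangian.
The preimage of this Lagrangian in $H_2(U)$ is a Lagrangian of $H_2(W)$.
Choose a basis $\ell_1,\dots,\ell_s$ for it, and choose $d_1,\dots,d_s\in H_2(W)=H_2(U,V)$ with $\ell_i\cdot d_{i'}=\delta_{ii'}$.

Fix one lift of $U$ to the $G$-cover of $W$, and represent the $\ell_i$ by cycles in the interior of this lift.
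Distinct lifts of $U$ are disjoint, so $\lambda_k$ vanishes on these classes.
So does $\mu_k$, since $G$ is torsion-free.
The class $1\otimes d_{i'}\in H_2(W;\Z D)$ is represented by a relative cycle in the corresponding lift of $U$ to the $D$-cover, together with a chain lying over $W_0$.
Therefore $\lambda_j(\ell_i,1\otimes d_{i'})=\ell_i\cdot d_{i'}=\delta_{ii'}$.
We have found a $(k)$-Lagrangian with $(j)$-duals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

Every spin $3$-manifold bounds a simply connected spin $4$-manifold.
So Lemma~\ref{lem:solution} with $j=k-1$ shows that each $L(a,b,c)$ lies in $\F_{k-0.5}$.
We wish to define $\Psi$ by
\[
\Psi(a\wedge b\wedge c)=L(a,b,c)^4.
\]
The free group on the set of triples $(a,b,c)$ maps onto $(\Lambda^3A)_G$.
The next lemma says that its kernel is sent into $\F_k$, and hence that $\Psi$ is a well defined homomorphism.

\begin{lemma}\label{lem:relation}
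Let $\epsilon_i=\pm1$, and suppose that $\sum_i\epsilon_i\,a_i\wedge b_i\wedge c_i=0$ in $(\Lambda^3A)_G$.
Then the string link $L=\prod_iL(a_i,b_i,c_i)^{4\epsilon_i}$ is $(k)$-solvable.
\end{lemma}

\begin{proof}
By hypothesis there is an identity
\begin{equation}\label{eq:relation}
\sum_i\epsilon_i\,a_i\wedge b_i\wedge c_i+\sum_l(g_l-1)\cdot(a_l'\wedge b_l'\wedge c_l')=0
\end{equation}
in $\Lambda^3A$, with $g_l\in F$.
Multiply $L$ by $\prod_lL(a_l',b_l',c_l')^4L(a_l',b_l',c_l')^{-4}$, which does not change its concordance class.
We apply the construction of Subsection~\ref{subsec:solutions} to this product.
For the handlebodies of the factor $L(a_l',b_l',c_l')^4$ we change the basing arcs by $g_l$.
For all other handlebodies we use the original homotopy classes of arcs.

The handlebodies come in sets of four isotopic copies, and the four tori in each set have the same spin structure and the same map to $A$.
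Hence $[T]=4y$ in the spin bordism group $\Omega_3^{\mathrm{Spin}}(A)$, where $y$ is represented by one torus from each set.
By \eqref{eq:relation}, $y$ maps to zero in $H_3(A)$.
The spin bordism groups of a point in degrees $1$, $2$, $3$ are $\Z_2$, $\Z_2$, $0$.
So the Atiyah--Hirzebruch spectral sequence shows that the kernel of $\Omega_3^{\mathrm{Spin}}(A)\to H_3(A)$ is annihilated by $4$.
Thus $[T]=0$.

It follows that $T$ is a spin boundary over some finitely generated subgroup $A_0\subset A$ containing the image of $\pi_1T$.
Add loops to $V$ which represent generators of $A_0$.
This adds copies of $S^1\times S^2$ to $T$ and does not change its bordism class.
Let $U$ be a connected spin null-bordism of $T$ over $A_0$.
After spin surgeries on circles we may assume that $\pi_1U=A_0$.
Now $\pi_1V\to\pi_1U$ is surjective, and its kernel is sent into $F^{(k+1)}$.
Lemma~\ref{lem:solution} with $j=k$ completes the proof.
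\end{proof}

It remains to prove the last assertion of Theorem~\ref{thm:hom}.
Write $x=\sum_i\epsilon_i\,a_i\wedge b_i\wedge c_i$ and $L=\prod_iL(a_i,b_i,c_i)^{4\epsilon_i}$.
For each handlebody $V_i$ in the description of $L$, glue $T_i\times[0,1]$ to $W_0$ along $V_i\subset T_i\times\{1\}$.
This gives a cobordism from the disjoint union of the $T_i$ to $M(L)$.
Its fundamental group is the quotient of $F$ by commutators of elements of $F^{(k)}$, so it maps onto $\Gamma$.
The induced homomorphism $\phi\colon\pi_1M(L)\to\Gamma$ therefore sends $[M(L)]$ to the image of $4x$ in $H_3(\Gamma)$.
If $\Psi(x)$ is trivial, then $L$ is $(k)$-solvable.
By Proposition~\ref{prop:obstruction}, this class then vanishes in $H_3(Q)$ for every nilpotent quotient $Q$ of $\Gamma$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main} modulo the homological computations}

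Let $\wh G$ and $\wh\Gamma$ be the pro-$3$ completions of $G$ and $\Gamma$.
Homology of profinite groups is continuous homology, for which we refer to \cite[Chapters~6 and~7]{RZ}.
We need two results.

\begin{proposition}\label{prop:torsion}
There is an injective homomorphism $\delta\colon H_5(G;\Z_3)\to(\Lambda^3A)_G$ with the following property.
If $\delta(\xi)$ maps to zero in $H_3(Q)$ for every finite $3$-group quotient $Q$ of $\Gamma$, then $\xi$ maps to zero in $H_5(\wh G;\Z_3)$.
\end{proposition}

\begin{proposition}\label{prop:five}
The image of $H_5(G;\Z_3)\to H_5(\wh G;\Z_3)$ has dimension $\binom m5$ if $k=1$.
It has infinite dimension if $k\ge2$ and $m\ge2$.
\end{proposition}

Assume these for the moment, and take $k=n+1$.
The image of
\[
\Psi\circ\delta\colon H_5(G;\Z_3)\longrightarrow\F_{n.5}/\F_{n+1}
\]
is a countable elementary abelian $3$-group.
We have $4\delta(\xi)=\delta(\xi)$ for every $\xi$.
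So by Theorem~\ref{thm:hom} and Proposition~\ref{prop:torsion}, the kernel of $\Psi\circ\delta$ maps to zero in $H_5(\wh G;\Z_3)$.
The dimension of the image of $\Psi\circ\delta$ is therefore at least the dimension in Proposition~\ref{prop:five}.
This proves Theorem~\ref{thm:main}.

\subsection{Exterior powers of relation modules}

For a normal subgroup $N$ of $F$, let $R_N=\Z[F/N]$, with augmentation ideal $I_N$.
Let $P_N=R_N^m$ and $A_N=N/[N,N]$.
The chain complex of the $F/N$-cover of a wedge of $m$ circles gives an exact sequence
\begin{equation}\label{eq:crowell}
0\to A_N\to P_N\xrightarrow{\ \partial\ }I_N\to0,
\end{equation}
which splits over $\Z$.
Tensor, exterior, and symmetric powers are taken over $\Z$, with the diagonal action.

\begin{lemma}\label{lem:sequences}
There are sequences of $R_N$-modules, natural in $N$,
\begin{gather}
0\to\Lambda^2A_N\to\Lambda^2P_N\to P_N\otimes I_N\to S^2R_N\to R_N\to0,\label{eq:two}\\
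0\to\Lambda^3A_N\to\Lambda^3P_N\to\Lambda^2P_N\otimes I_N\to P_N\otimes S^2I_N\to S^3R_N\to S^2R_N\to\Z_3\to0,\label{eq:three}
\end{gather}
which are exact after inverting $2$.
\end{lemma}

\begin{proof}
We drop the subscript $N$.
Give $\Lambda^*P\otimes S^*I$ the Koszul differential determined by $\partial$.
A splitting of \eqref{eq:crowell} identifies this complex with the tensor product of $\Lambda^*A$ and the Koszul resolution $\Lambda^*I\otimes S^*I$ of $\Z$.
So for each $d\ge1$ the sequence
\[
0\to\Lambda^dA\to\Lambda^dP\to\Lambda^{d-1}P\otimes I\to\cdots\to P\otimes S^{d-1}I\to S^dI\to0
\]
is exact.

Now consider the derivation of $S^*R$ which restricts to the augmentation $S^1R\to S^0R$.
It is equivariant.
Write $R=I\oplus\Z u$, where $u$ is the identity element of $F/N$.
Then $S^*R$ is the polynomial ring $(S^*I)[u]$, and the derivation is $d/du$.
The kernel of $S^dR\to S^{d-1}R$ is therefore $S^dI$.
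After inverting $2$, the cokernel is zero for $d=2$.
For $d=3$ it is the trivial module $\Z_3$, generated by $u^2$.
Splicing these sequences with the Koszul sequences proves the lemma.
\end{proof}

Call a module \emph{acyclic} if the group homology with coefficients in it vanishes in positive degrees.
Take $N=F^{(k)}$, so that $F/N=G$ and $A_N=A$, and invert $2$.
We claim that every term of \eqref{eq:two} and \eqref{eq:three} other than $\Lambda^2A$, $\Lambda^3A$, and $\Z_3$ is acyclic.

Apart from $\Lambda^3P_N$ and $S^3R_N$, each of these terms is a direct summand of a module of the form $R_N\otimes B$.
Such a module is induced from the trivial subgroup, so it is acyclic.
For the two remaining terms, let $Y=G\times\{1,\dots,m\}$, and let the cyclic group $C_3$ permute the factors of $Y^3$ and $G^3$.
Then $\Lambda^3P_N$ and $S^3R_N$ are eigenspaces of a transposition acting on the permutation modules of $Y^3/C_3$ and $G^3/C_3$, respectively.
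An element of $G$ which fixes a point of either set has trivial cube.
Since $G$ is torsion-free, both actions are free.
This proves the claim.

The five connecting homomorphisms of \eqref{eq:three} now give an exact sequence
\begin{equation}\label{eq:delta}
0\to H_5(G;\Z_3)\xrightarrow{\ \delta\ }(\Lambda^3A)_G\otimes\Z[\half]\to(\Lambda^3P_N)_G\otimes\Z[\half].
\end{equation}
Inverting $2$ does not change the $3$-torsion subgroup of an abelian group.
So we may regard $\delta$ as an injection into $(\Lambda^3A)_G$.

\subsection{Survival in the pro-$3$ completion}

In this subsection we finish the proof of Proposition~\ref{prop:torsion}.
Let $\O$ be the ring of $3$-adic integers and $\wh F$ the pro-$3$ completion of $F$.
Inverse limits are taken over the normal subgroups $N$ of $F$ which contain $F^{(k)}$ and have index a power of $3$.
Thus $\wh G=\varprojlim F/N$.

The kernel $\wh N$ of $\wh F\to\wh G$ is the closure of $F^{(k)}$.
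It is also the intersection of the closures of the subgroups $N$, and the closure of each $N$ is its pro-$3$ completion.
The group $\wh\Gamma$ is the quotient of $\wh F$ by the closed commutator subgroup of $\wh N$.
So there is an extension
\begin{equation}\label{eq:extension}
1\to\wh A\to\wh\Gamma\to\wh G\to1,\qquad \wh A=H_1(\wh N;\O)=\varprojlim\,(A_N\otimes\O).
\end{equation}
In particular $\wh A$ is torsion-free.
By induction on $k$, the group $\wh G$ is torsion-free as well.
Put
\[
\Lambda^d\wh A=\varprojlim\,(\Lambda^dA_N\otimes\O)=H_d(\wh A;\O).
\]

Tensor \eqref{eq:two} and \eqref{eq:three} with $\O$ and pass to the inverse limit.
The terms are compact, so we obtain exact sequences of profinite $\wh G$-modules.
The same terms as before are acyclic.
Indeed, each is a direct summand either of an induced module $\O[[\wh G]]\mathbin{\wh\otimes}B$, or of $\O[[Y']]$ for a profinite space $Y'$ on which $\wh G$ acts freely.
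Here $Y'$ is $(\wh G\times\{1,\dots,m\})^3/C_3$ or $\wh G^3/C_3$, and the action is free because $\wh G$ is torsion-free.
A free action of a profinite group on a profinite space has a continuous section \cite[Section~5.6]{RZ}, so $\O[[Y']]$ is induced too.

The completed sequence \eqref{eq:two} therefore gives
\begin{equation}\label{eq:vanish}
H_i(\wh G;\Lambda^2\wh A)=0\qquad\text{for }i>0.
\end{equation}
The completed sequence \eqref{eq:three} gives an injection $\wh\delta$.
By naturality it fits into a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
H_5(G;\Z_3) @>{\delta}>> (\Lambda^3A)_G @>>> H_3(\Gamma)\\
@VVV @VVV @VVV\\
H_5(\wh G;\Z_3) @>{\wh\delta}>> (\Lambda^3\wh A)_{\wh G} @>{\iota}>> H_3(\wh\Gamma;\O).
\end{CD}
\end{equation}

\begin{lemma}\label{lem:edge}
The map $\iota$ is injective.
\end{lemma}

\begin{proof}
It is an edge map in the Lyndon--Hochschild--Serre spectral sequence of \eqref{eq:extension}, which has $E^2_{i,d}=H_i(\wh G;\Lambda^d\wh A)$.
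The differentials arriving in position $(0,3)$ start from $E^2_{2,2}$, $E^3_{3,1}$, and $E^4_{4,0}$.
The first of these groups vanishes by \eqref{eq:vanish}.

For the other two, compare with the spectral sequence of $1\to\wh N\to\wh F\to\wh G\to1$.
Closed subgroups of $\wh F$ are free pro-$3$ groups, so this spectral sequence has only two rows.
It converges to zero in degrees at least two.
Hence its differential
\[
d^2\colon H_{i+2}(\wh G;\O)\to H_i(\wh G;\wh A)
\]
is an isomorphism for $i\ge2$.
The map $\wh F\to\wh\Gamma$ identifies the two bottom rows of the two $E^2$ pages, so the same holds for \eqref{eq:extension}.
Taking $i=2$ and $i=3$ gives $E^3_{4,0}=0$ and $E^3_{3,1}=0$.
\end{proof}

The group $H_3(\wh\Gamma;\O)$ is the inverse limit of the groups $H_3(Q)$ over the finite $3$-group quotients $Q$ of $\Gamma$.
The bottom row of \eqref{eq:diagram} is injective by Lemma~\ref{lem:edge}.
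Proposition~\ref{prop:torsion} follows.
\qed

\subsection{Five-dimensional tori in free solvable groups}

Finally we prove Proposition~\ref{prop:five}.
If $k=1$, then $G=\Z^m$ and $\wh G=\O^m$.
The map is then an isomorphism between spaces of dimension $\binom m5$.

Let $k\ge2$ and $m\ge2$.
Put $G_0=F/F^{(k-1)}$ and $A_1=F^{(k-1)}/F^{(k)}\subset G$.
The Magnus embedding $G\to(\Z G_0)^m\rtimes G_0$ restricts on $A_1$ to the inclusion in \eqref{eq:crowell}.
The group $G_0$ is infinite, and it is residually a finite $3$-group \cite{Gruenberg}.
It also has a total order which is invariant under left and right multiplication.
This follows by induction from the Magnus embedding, using the lexicographic order on the semidirect product.

As an abelian group, $A_1$ is a nonzero direct summand of $(\Z G_0)^m$.
So some $v\in A_1$ has a coordinate whose reduction $f\in\Z_3G_0$ modulo $3$ is nonzero.
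Projection to this coordinate gives a homomorphism
\[
\psi\colon G\to\Z_3G_0\rtimes G_0,\qquad\psi(gv)=gf\quad\text{for }g\in G_0.
\]
For $g\in G_0$, let $\xi_g\in H_5(G;\Z_3)$ be the class of the torus determined by the commuting elements $v,gv,\dots,g^4v$.
Put
\[
w_g=f\wedge gf\wedge g^2f\wedge g^3f\wedge g^4f\in(\Lambda^5\Z_3G_0)_{G_0}.
\]
The next two lemmas together show that the images of the $\xi_g$ span a subspace of $H_5(\wh G;\Z_3)$ of infinite dimension.

\begin{lemma}
The elements $w_g$ span a subspace of infinite dimension.
\end{lemma}

\begin{proof}
The space $(\Lambda^5\Z_3G_0)_{G_0}$ has a basis indexed by the orbits of increasing $5$-tuples in $G_0$ under left translation.
Let $S$ be the support of $f$, with least element $s_-$ and greatest element $s_+$.
There are infinitely many $g$ with $gs_->s_+$, and for these $S<gS<\dots<g^4S$.
The tuple
\[
(s_-,\ gs_+,\ g^2s_+,\ g^3s_+,\ g^4s_+)
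\]
occurs exactly once in the expansion of $f\wedge gf\wedge\dots\wedge g^4f$.
Suppose that its translate by $h$ also occurs.
Then $hs_-\in S$ gives $h\ge1$, and $hgs_+\in gS$ gives $h\le1$.
So $h=1$, and the orbit of this tuple has nonzero coefficient in $w_g$.
The orbit determines $s_-^{-1}gs_+$, and hence $g$.
Thus infinitely many basis elements occur in the $w_g$, which is impossible in a subspace of finite dimension.
\end{proof}

\begin{lemma}
If a finite sum $\sum c_g\xi_g$ maps to zero in $H_5(\wh G;\Z_3)$, then $\sum c_gw_g=0$.
\end{lemma}

\begin{proof}
Let $E$ be a finite $3$-group quotient of $G_0$.
Then $\psi$ induces a homomorphism from $G$ to the finite $3$-group $\Z_3E\rtimes E$, and $\sum c_g\xi_g$ maps to zero in the homology of this group.

For $e\in E$, let $y_e\in H^1(\Z_3E;\Z_3)$ be the corresponding coordinate function.
Let $e_1,\dots,e_5$ be distinct elements of $E$.
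The transfer of $y_{e_1}\cdots y_{e_5}$ to $\Z_3E\rtimes E$ restricts on $\Z_3E$ to $\sum_{h\in E}y_{he_1}\cdots y_{he_5}$.
The $3$-group $E$ acts freely on its $5$-element subsets.
So the value of this transfer on the image of $\xi_g$ is the coefficient of the orbit of $e_1\wedge\dots\wedge e_5$ in the image of $w_g$ in $(\Lambda^5\Z_3E)_E$.
Therefore $\sum c_gw_g$ maps to zero in $(\Lambda^5\Z_3E)_E$.

Let $S'\subset G_0$ be the finite set of elements which occur in the expansions of these $w_g$.
Choose $E$ so that the set $\{s^{-1}s'\mid s,s'\in S'\}$ maps injectively to it.
Then two ordered tuples from $S'$ are translates of each other in $E$ only if they are so in $G_0$.
Hence $\sum c_gw_g=0$.
\end{proof}

This completes the proofs of Proposition~\ref{prop:five} and Theorem~\ref{thm:main}.

\begin{remark}
The last term of \eqref{eq:delta} is torsion-free.
So the image of $\delta$ is all of the odd torsion in $(\Lambda^3A)_G$, and this method gives no other odd prime.

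Let $L$ be one of our string links representing $\Psi(\delta(\xi))$, where $\xi$ is nonzero in $H_5(\wh G;\Z_3)$.
Then $L$ has a nonzero Milnor invariant.
Otherwise $\pi_1M(L)$ would map compatibly to all the lower central quotients $F/F_q$.
Its fundamental class would then vanish in each $H_3(F/F_q)$, because $H_3(F/F_{q'})\to H_3(F/F_q)$ is zero for large $q'$ \cite{IO}.
This would contradict Proposition~\ref{prop:torsion}.
The first nonvanishing Milnor invariants are additive, so $L$ has infinite order in $\C(m)$.
\end{remark}

\end{document}
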